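# Sharp minimax rates for distribution regression on moving manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Yang found the minimax rate for estimating a conditional law supported on an unknown, covariate-dependent manifold. Their result holds up to logarithms and under four compatibility conditions between the smoothness indices. We remove all four conditions for the 1-Wasserstein loss and the stronger Hölder losses, when the density is at least Lipschitz and bounded below. The general rate has a new exponent, which depends on the codimension of the manifold. In the range treated by Tang and Yang, we remove their lower mass assumption and all logarithms, except one at a critical loss index. That logarithm is necessary when the indices are not integers.

## 1. Model and results

### 1.1 The model

Let $\mathcal H^s$ be the Hölder space of functions whose derivatives of order less than $s$ are bounded, the highest ones being Hölder with exponent $s+1-\lceil s\rceil$.

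Following [TY], $F(y,x)$ belongs to $\mathcal H^{s_1,s_2}$ if the following holds whenever $p=1-|i|/s_1-|j|/s_2>0$. The derivative $\partial_y^i\partial_x^jF$ is bounded, it is $ps_1$-Hölder in $y$ if $ps_1\le1$, and it is $ps_2$-Hölder in $x$ if $ps_2\le1$. The norm is the sum of these bounds.

Fix integers $d,q\ge1$ and $1\le k\le D_X$, indices $\alpha_X,\alpha_Y,\beta_X>0$ and $\beta_Y\ge2$, and constants $\tau,\tau_1,L>0$. In the notation of [TY], $k=d_X$, $d=d_Y$ and $q=D_Y-d_Y$. Let $\mathcal P$ be the class of laws of $(X,Y)\in\mathbb R^{D_X}\times\mathbb R^{d+q}$ with the following properties.

1. The support $\mathcal X$ of $X$ lies in $B(0,L)$. Its $\varepsilon$-packings have at most $L\varepsilon^{-k}$ points for $\varepsilon\le1$.
2. For each $x\in\mathcal X$ there is a closed $d$-dimensional submanifold $M_x$ of reach greater than $\tau$. For $x_0\in\mathcal X$, each $y_0\in M_{x_0}$ has a neighbourhood $O$ such that, for all $x\in\mathcal X\cap B(x_0,\tau)$, projection of $y-y_0$ onto $T_{y_0}M_{x_0}$ maps $O\cap M_x$ diffeomorphically onto the open ball of radius $\tau_1$. The components of the inverse $\Phi(z,x)$ have extensions of $\mathcal H^{\beta_Y,\beta_X}$-norm at most $L$.
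3. The conditional law of $Y$ given $X=x$ is $\mu_x=u(\cdot,x)\,\mathrm{vol}_{M_x}$, where $u$ has $\mathcal H^{\alpha_Y,\alpha_X}$-norm at most $L$ on the ambient space.

Let $\mathcal P_+$ be the subclass in which $u(\cdot,x)\ge1/L$ on $M_x$. For $\gamma>0$ and $n$ independent observations, put
$$
d_\gamma(\mu,\nu)=\sup_{\|f\|_{\mathcal H^\gamma}\le1}|\mu f-\nu f|,\qquad
R_n(\mathcal Q)=\inf_{\hat\mu}\sup_{P\in\mathcal Q}\mathbb E\,d_\gamma(\hat\mu_X,\mu_X).
$$
Here $X$ is a fresh covariate and $\hat\mu$ ranges over estimators taking values in probability kernels. On bounded sets, $d_1$ is equivalent to the Wasserstein distance $W_1$.

### 1.2 The best previous result

Tang and Yang [TY, Theorem 4] add a lower mass condition to $\mathcal P$. For a fixed positive function $\mathfrak g$, balls of radius $r\le1$ centred on the supports must have $P_X$-mass at least $\mathfrak g(r)r^k/L$ and $\mu_x$-mass at least $\mathfrak g(r)r^d/L$. They also assume
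$$
\alpha_Y\ge\alpha_X,\qquad \beta_Y\ge\alpha_Y+1,\qquad \beta_X\ge\alpha_X+\alpha_X/\alpha_Y,\qquad \beta_Y\ge\beta_X. \tag{TY}
$$
They prove the lower bound
$$
\rho_n=n^{-\frac1{2+\kappa}}+n^{-\frac{\alpha_Y+\gamma}{2\alpha_Y+d+\kappa\alpha_Y}}+\delta^\gamma,
\qquad \delta=n^{-1/b},\quad b=\frac d{\beta_Y}+\frac k{\beta_X}, \tag{1}
$$
with $\kappa=k/\alpha_X$. Their upper bound loses $(\log n)^3$ on the first term and at least $\log n$ on each of the other two.

Later work treats different models. Park, Moon and Kim [PMK] find exact $W_1$ rates for responses in a cube when $x\mapsto\mu_x$ is Wasserstein-Hölder of order at most one. Kunkel, Trabs and Gneiting [KTG] treat Lebesgue densities under Sobolev-type losses. To my knowledge, [TY] remains the best result for moving manifolds.

### 1.3 New results

From now on $\rho_n$ is given by (1) with
$$
\boxed{\ \kappa=\frac k{\alpha_X}+m\Big(\frac1{\alpha_Y}-\frac\theta{\alpha_X}\Big)_+,\qquad \theta=\min(\beta_X,1),\qquad m=\min\Big(q,\frac k\theta\Big).\ }
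$$
Under (TY) this equals $k/\alpha_X$. Put $a=\min(\alpha_Y,1)$. Let $\bar\rho_n=\rho_n$, except at the critical index $\gamma=d/(2+\kappa)$, where $\bar\rho_n=\rho_n+n^{-1/(2+\kappa)}\log n$. In all lower bounds, $L$ is large enough in terms of the other parameters.

**Theorem 1.** Let $\alpha_X,\alpha_Y,\beta_X,\gamma>0$ and $\beta_Y\ge2$ be arbitrary.

(a) $R_n(\mathcal P)\ge R_n(\mathcal P_+)\gtrsim\rho_n$.

(b) $R_n(\mathcal P_+)\lesssim\bar\rho_n+\delta^a$. In particular, $R_n(\mathcal P_+)\lesssim\bar\rho_n$ for all $\gamma\le a$, and for all $\gamma>0$ if $b\le a(2+\kappa)$.

(c) Put $\alpha=\min(\alpha_X,\alpha_Y)$. Suppose that $\beta_Y\ge\alpha_Y+1$, that $\beta_X\ge\alpha+\alpha/\alpha_Y$, and that $\alpha_X\le\alpha_Y$ or $q\ge k$. Then $R_n(\mathcal P)\lesssim\bar\rho_n$ for all $\gamma>0$.

Part (c) gives a smaller bound than [TY], on a larger class and under weaker hypotheses. Parts (a) and (b) determine the rate with no compatibility condition at all. Our lower bounds for $\mathcal P_+$ use uniform covariates and satisfy the mass condition with $\mathfrak g\equiv1$.

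For example, take $k=4$, $d=1$, $\alpha_X=4$, $\alpha_Y=\gamma=1$ and $\beta_X=\beta_Y=8$. Only the first condition in (TY) fails, and the formula of [TY] would give $n^{-1/3}$. The true rates are
$$
n^{-4/15},\quad n^{-2/9},\quad n^{-4/21},\quad n^{-1/6}\qquad\text{for } q=1,\ 2,\ 3,\ \ge4 .
$$
The reason is that the manifold sweeps through normal directions as $x$ varies. This turns roughness of $u$ in $y$ into roughness in $x$, in up to $m$ dimensions.

The next theorem shows that the remaining restrictions cannot simply be dropped.

**Theorem 2.** For all parameters as above:

(a) $R_n(\mathcal P_+)\gtrsim\delta^{1+(\gamma-1)/\beta_Y}+n^{-\alpha_Y\beta_X/k}$.

(b) $R_n(\mathcal P)\gtrsim n^{-\beta_X/(\beta_X+k)}$.

(c) If $\kappa=k/\alpha_X$, $\gamma=d/(2+\kappa)$ and $\gamma,\alpha_X\notin\mathbb N$, then $R_n(\mathcal P_+)\gtrsim\bar\rho_n$.

As $\beta_X\to0$, $\kappa$ stays bounded and $b\beta_X\to k$. So for every $\gamma>a$, part (a) is polynomially larger than $\rho_n$ when $\beta_X$ is small. Thus $\gamma\le a$ is exactly the range in which (1) gives the exponent for all smoothness indices of the manifolds. Likewise, part (b) with $\beta_Y>d$ and small $\beta_X$ shows that Theorem 1(b) needs the lower bound on the density, already for $\gamma=1\le\alpha_Y$.

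We do not determine the rate in the cases left by Theorem 1(b,c), or the critical logarithm outside Theorem 2(c). Our estimator is tuned to $\gamma$.

## 2. Preliminaries

Constants depend only on $\gamma$ and the parameters of the class, and $n$ is large. All polynomials have degree bounded by a fixed large constant. The sets over which we optimize are separable, so all choices can be made measurably. Sums over $r$ run over dyadic scales $r\le1$. Put $\gamma'=\min(\gamma,1)$ and
$$
h=n^{-1/(2\alpha_Y+d+\kappa\alpha_Y)},\qquad \varepsilon_r=(nr^d)^{-1/(2+\kappa)}.
$$
For $h\le r\le1$,
$$
n^{-1/2}\le\varepsilon_r\le\varepsilon_h=h^{\alpha_Y}\le r^{\alpha_Y},\qquad r^{-d}\varepsilon_r^{-\kappa}/n=\varepsilon_r^2. \tag{2}
$$
Summing a geometric series gives
$$
\sum_{r\ge h}r^\gamma\varepsilon_r+h^\gamma\varepsilon_h+\delta^\gamma+\sqrt{(\log n)/n}\lesssim\bar\rho_n. \tag{3}
$$
With an accuracy $\varepsilon\le1$ we associate $s=\varepsilon^{1/\alpha_Y}$, $\eta=\varepsilon^{1/\alpha_X}$ and $\Lambda=\eta^\theta/s$. The definition of $\kappa$ says that
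$$
\varepsilon^{-\kappa}=\eta^{-k}\max(1,\Lambda)^m. \tag{4}
$$

We use three standard facts.

**(P) Polynomials.** Suppose $F(\cdot,x)$ and $F(y,\cdot)$ are uniformly bounded in $\mathcal H^{s_1}$ and $\mathcal H^{s_2}$. On a product of cubes of sides $t_1,t_2\lesssim1$, $F$ is within $C(t_1^{s_1}+t_2^{s_2})$ of a polynomial. To see this, let $I_y,I_x$ be Lagrange interpolation on the two cubes and write $F-I_yI_xF=(F-I_yF)+I_y(F-I_xF)$.

**(S) Scaling.** If the derivatives of $F$ of each order are bounded, then $tF(y/t^{1/s_1},x/t^{1/s_2})$ is bounded in $\mathcal H^{s_1,s_2}$ uniformly in $0<t\le1$. Indeed, the derivative with exponent $p$ has $y$-increments $O(t^p\min(1,|y-y'|t^{-1/s_1}))$, and similarly in $x$. Likewise $t^\gamma F(y/t)$ is bounded in $\mathcal H^\gamma$.

**(W) Wavelets** [M]. Fix an integer $N_0>\max(b,\gamma)$ and compactly supported $C^{N_0}$ wavelets on $\mathbb R^{d+q}$, normalized in the supremum norm. Let $\Psi_r$ be those at scale $r$, with the scaling functions included in $\Psi_1$. Any cube of side $r$ meets $O(1)$ of their supports, and $\sum_{\psi\in\Psi_r}|\partial^l\psi|\lesssim r^{-|l|}$ for $|l|\le N_0$. If $\|f\|_{\mathcal H^\gamma}\le1$, then
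$$
f=\sum_{r\ge h}\sum_{\psi\in\Psi_r}f_\psi\psi+f^\perp,\qquad |f_\psi|\lesssim r^\gamma,\qquad |f^\perp|\lesssim h^\gamma,
$$
$$
|f^\perp(y)-f^\perp(y')|\lesssim h^{\gamma-\gamma'}|y-y'|^{\gamma'}.
$$
For $\gamma\ne1$, the last bound follows by summing $r^\gamma\min(1,|y-y'|/r)$ over $r<h$. For $\gamma=1$, differentiate the wavelet projection kernel and use that it reproduces constants. The split of $f$ into coarse and fine parts is taken from [TY].

## 3. Reduction to one graph

Split the sample into three equal parts. At the cost of a constant, call the size of each part $n$.

Let $c_0=\frac12\min(\tau,\tau_1,1)$ and let $c_1\ll c_0$ be a small constant. All the $M_x$ lie in $[-L,L]^{d+q}$. Take a finite smooth partition of unity $\{\pi\}$ on this cube, each $\pi$ being supported in an open ball of radius $c_1$. Cover the covariate ball by finitely many disjoint, sufficiently small cubes $Q$. Then $\mu_x$ is the sum of the pieces
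$$
\nu_x=1_Q(x)\,\pi\,\mu_x .
$$

Fix a piece and put the origin at the centre of its ball. If no $M_x$ with $x\in Q\cap\mathcal X$ meets the ball, both the piece and its estimator below are zero. Otherwise choose $x_0\in Q\cap\mathcal X$ and $y_0\in M_{x_0}$ in the ball. Take orthonormal coordinates $y=(z,w)\in\mathbb R^d\times\mathbb R^q$ with the $z$-plane parallel to $T_{y_0}M_{x_0}$. Property 2 gives a function $g^\circ$, bounded in $\mathcal H^{\beta_Y,\beta_X}$, whose graph over $\{|z-z_0|<\tau_1\}$ is open in $M_x$ for $x\in Q\cap\mathcal X$.

If $c_1$ and $Q$ are small, the graph over $K=\{|z|\le4c_1\}$ lies in $B(0,c_0/2)$. The intersection of a closed set with a closed ball of radius less than its reach is geodesically convex, hence connected [BLW]. The part of the graph in $\bar B(0,c_0)$ is nonempty, open and closed in $M_x\cap\bar B(0,c_0)$. It is therefore all of that set.

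This frame is unknown, so we replace it by the nearest frame in a fixed $\xi$-net of the orthogonal group, where $\xi=\delta n^{-1-1/\alpha_Y}$. The net has $n^{O(1)}$ elements. Let $R=I+O(\xi)$ be the change of frame. The map $z\mapsto R_{11}z+R_{12}g^\circ(z,x)$ has derivative $I+O(\xi)$, so it is a global diffeomorphism. The rotated graph is thus the graph of a function $g(\cdot,x)$, with slope $(R_{21}+R_{22}Dg^\circ)(R_{11}+R_{12}Dg^\circ)^{-1}$ at corresponding points. Here and below $D=D_z$. In the new frame we have:

* For $x\in Q\cap\mathcal X$, $M_x$ agrees in $\bar B(0,c_0)$ with the graph of $g(\cdot,x)$. The graph over $K$ lies in this ball.
* $Dg$ is bounded and Lipschitz in $z$. For a constant $C_0$, $\|g^\circ\|_{\mathcal H^{\beta_Y,\beta_X}}\le C_0$, and $|g-g^\circ|+|Dg-Dg^\circ|\le C_0\xi$ for $|z|\le1$.

Put $U=\pi u$ and $J(G)=\det(I+G^\top G)^{1/2}$. For $x\in Q\cap\mathcal X$,
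$$
\nu_xf=\int_Kf(z,g(z,x))\,v(z,x)\,dz,\qquad v=U(z,g,x)\,J(Dg).
$$
From now on all densities, weights and approximating functions are set to zero for $x\notin Q$.

**Proposition 3.** In such a frame, the first two subsamples yield bounded linear functionals $\hat\nu_x$ on $\mathcal H^\gamma$ for which $\mathbb E\,d_\gamma(\hat\nu_X,\nu_X)$ obeys the bound of Theorem 1(b) or 1(c), under the respective hypotheses.

*Proof of Theorem 1(b,c) from Proposition 3.* For every assignment of net frames to the pieces, add up the estimators, using zero wherever the construction is undefined. For each $x$, replace the sum by a probability measure on $[-L,L]^{d+q}$ that is $d_\gamma$-nearest to it up to $1/n$. This at most doubles the error and adds $1/n$. We obtain $n^{O(1)}$ kernels $\mu^l$, one of which has the required risk.

We choose among them by the minimum distance method of Yatracos [DL]. Write $\bar d(\mu,\mu')=\mathbb E_Xd_\gamma(\mu_X,\mu'_X)$. Choose $f^{ij}_x$ in the unit ball of $\mathcal H^\gamma$ with $(\mu^i_x-\mu^j_x)f^{ij}_x\ge\frac12d_\gamma(\mu^i_x,\mu^j_x)$. On the third subsample, let $\hat l$ minimize
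$$
T_l=\max_{i,j}\Big|\frac1n\sum_t\big(f^{ij}_{X_t}(Y_t)-\mu^l_{X_t}f^{ij}_{X_t}\big)\Big|.
$$
Let $\zeta$ be the largest deviation of these averages from their means given the first two subsamples. Hoeffding's inequality gives $\mathbb E\zeta\lesssim\sqrt{(\log n)/n}$. For every $l$,
$$
\tfrac12\bar d(\mu^{\hat l},\mu^l)\le T_{\hat l}+T_l+2\zeta\le2\bar d(\mu^l,\mu)+4\zeta .
$$
The triangle inequality and (3) finish the proof. ∎

## 4. Two estimates from exchangeability

### 4.1 Fitting the manifold

Write $Y=(Z,W)$ and $\mathcal E=\{X\in Q,\ |Y|\le c_0\}$. Let $\mathcal G$ be the set of $\tilde g$ with $\|\tilde g\|_{\mathcal H^{\beta_Y,\beta_X}}\le C_0$ such that $|W_i-\tilde g(Z_i,X_i)|\le C_0\xi$ for all observations of the first subsample that lie in $\mathcal E$. This set contains $g^\circ$. Choose $\hat g\in\mathcal G$ and put
$$
e=g-\hat g,\qquad \omega(z,x)=C_0\xi+\sup_{g_1,g_2\in\mathcal G}|g_1(z,x)-g_2(z,x)|.
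$$
The function $\omega$ is determined by the data, bounded, and Lipschitz in $z$. Also $|e|\le\omega$ for $|z|\le1$.

**Lemma 4.** For a fresh observation and every $t>0$, $\ \mathbb P(\mathcal E,\ \omega(Z,X)>t)\lesssim t^{-b}/n$.

*Proof.* It suffices to bound the probability that $\omega>Ct$ for $\delta\le t\le1$. Cover $\{|z|\le1\}\times\mathcal X$ by $O(t^{-b})$ disjoint boxes with sides $t^{1/\beta_Y}$ in $z$ and $t^{1/\beta_X}$ in $x$. Consider those of the $n+1$ observations that lie in $\mathcal E$, and attach to each its vector of monomials in $(z,x)$.

In each box, select from these vectors a basis of their span with maximal volume, breaking ties at random. This is a barycentric spanner [AK]: by Cramer's rule, every other vector in the box is a combination of the selected ones with coefficients in $[-1,1]$. In total $O(t^{-b})$ observations are selected. By exchangeability, the fresh one is selected with probability $O(t^{-b}/n)$.

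Suppose it lies in $\mathcal E$ and is not selected. For $g_1,g_2\in\mathcal G$, (P) gives $g_1-g_2=P+O(t)$ on its box, with $P$ a polynomial. At the selected points $P=O(t)$, because $\xi\le t$. Hence $P=O(t)$ at the fresh point too. ∎

Integrating the tail bound gives, for each fixed $p>0$ and all $r\le1$,
$$
\mathbb E[1_{\mathcal E}\,\omega^p]\lesssim\delta^p+\frac{\log n}n,\qquad
\mathbb E[1_{\mathcal E}\min(1,\omega/r)^{N_0}]\lesssim\frac{r^{-b}}n. \tag{5}
$$

### 4.2 Regression with arbitrary covariates

The next lemma uses least squares with the query point added to the design, a device from online learning; see [FW].

**Lemma 5.** Let $(X_i,Z_i,A_i)$, $i\le n$, be i.i.d., with $|A_i|\le1$ and $A_i=0$ unless $Z_i\in K$. Suppose that for all bounded $\phi$,
$$
\mathbb E[A\phi(Z)\mid X=x]=\int_K\phi(z)V(z,x)\,dz,\qquad \mathbb E[\,|A\phi(Z)|\mid X=x]\le C\int_K|\phi|.
$$
Let $\mathcal V$ be a known finite-dimensional space of bounded functions of $(z,x)$. Let $\Delta$ be the distance from $V$ to $\mathcal V$ in $L^2(dz\otimes P_X)$.

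(i) Suppose $\{F(z,\cdot)|_{\mathcal X}:F\in\mathcal V\}$ has dimension at most $N$ for each $z$. Let $\phi_\lambda(z,x)$ be known functions with $\sum_\lambda|\phi_\lambda|\le C$. Suppose that for each $x$ at most $M\ge1$ of them are not identically zero on $K$. Then there are estimators $\hat t_\lambda$ with
$$
\mathbb E\sum_\lambda\Big|\hat t_\lambda(X)-\int_K(\phi_\lambda V)(z,X)\,dz\Big|\lesssim\Delta+\sqrt{MN/n}.
$$

(ii) Suppose $\mathcal V|_{K\times\mathcal X}$ has dimension at most $N$. Then there is an estimator $\hat V$ with
$$
\mathbb E\|\hat V(\cdot,X)-V(\cdot,X)\|_{L^2(K)}\lesssim\Delta+\sqrt{N/n}.
$$
Neither estimator uses knowledge of $\mathcal X$ or $P_X$.

*Proof.* Call the query point $X_0$, and put $\mathbf V=(V(\cdot,X_i))_{i=0}^n$. Note that $|V|\le C$.

(i) Let $H(z)$ be the orthogonal projection of $\mathbb R^{n+1}$ onto $\{(F(z,X_i))_{i=0}^n:F\in\mathcal V\}$. Set
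$$
\hat t_\lambda(X_0)=\sum_{i=1}^nH_{0i}(Z_i)\,A_i\,\phi_\lambda(Z_i,X_0).
$$
Given the covariates, its mean is $\int\phi_\lambda\,[(H\mathbf V)_0-H_{00}\mathbf V_0]$. Exchangeability gives
$$
\mathbb E\int(H\mathbf V-\mathbf V)_0^2=\frac1{n+1}\,\mathbb E\int|H\mathbf V-\mathbf V|^2\le\Delta^2,\qquad
\mathbb EH_{00}(z)\le\min\Big(1,\frac N{n+1}\Big).
$$
So the expected sum of the absolute biases is $O(\Delta+\sqrt{N/n})$. Since $\sum_iH_{0i}^2\le H_{00}$, the conditional variances sum to at most $C\int H_{00}$. Cauchy–Schwarz over the $M$ relevant indices proves (i).

(ii) Now let $H$ be the orthogonal projection of $L^2(K)^{n+1}$ onto $\{(F(\cdot,X_i))_{i=0}^n:F\in\mathcal V\}$. Its blocks $H_{ij}$ are finite-rank integral operators. Using their kernels, set $\hat V(\cdot,X_0)=\sum_{i\ge1}A_iH_{0i}(\cdot,Z_i)$.

The conditional mean is $(H\mathbf V)_0-H_{00}\mathbf V_0$, and $\|H_{00}\mathbf V_0\|^2\lesssim\operatorname{tr}H_{00}$. The conditional variance is at most $C\sum_i\|H_{0i}\|_{\rm HS}^2\le C\operatorname{tr}H_{00}$. Exchangeability gives $\mathbb E\|(H\mathbf V-\mathbf V)_0\|^2\le\Delta^2$ and $\mathbb E\operatorname{tr}H_{00}\le N/(n+1)$. ∎

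We apply the lemma to the second subsample, conditionally on the first. Call a space $\mathcal V_\varepsilon$ *admissible* if its dimension is $O(\varepsilon^{-\kappa})$ in the sense of (i) and $O(s^{-d}\varepsilon^{-\kappa})$ in the sense of (ii).

The graph of $\hat g(\cdot,x)$ over $K$ meets $O(r^{-d})$ supports from $\Psi_r$. So (i) applies, with $M\lesssim r^{-d}$, to the functions
$$
\phi_{\psi,l}(z,x)=r^{|l|}\,\partial_w^l\psi(z,\hat g(z,x)),\qquad\psi\in\Psi_r,
$$
for each fixed $|l|<N_0$. By (2), admissible spaces give
$$
\text{error }O(\Delta+\varepsilon_r)\text{ in (i) with }\mathcal V_{\varepsilon_r},\qquad \text{error }O(\Delta+\varepsilon_h)\text{ in (ii) with }\mathcal V_{\varepsilon_h}. \tag{6}
$$

## 5. Proposition 3 in case (b)

For general indices, the factor $J(Dg)$ makes $v$ too rough to estimate directly. Replacing it by $J(D\hat g)$ would cost $|De|$, which is too much. We cancel this first-order error by moving each observation approximately along the normal to the fitted manifold. Without covariates, Divol [D] showed that volume can be estimated as accurately as the manifold itself; the following construction is in the same spirit.

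### Step 1: moving the observations

Put $\Gamma=(I+D\hat g^\top D\hat g)^{-1}D\hat g^\top$. This matrix is bounded and Lipschitz in $z$. Call $x\in Q$ *good* if $\sup_K\omega(\cdot,x)\le c_2$, where $c_2\ll c_1^2$ is a small constant. Use the observable variables
$$
\tilde Z=Z+\Gamma(Z,X)\,(W-\hat g(Z,X)),\qquad A=\pi(Y)\,1\{X\text{ is good}\}.
$$
Let $\tilde\nu_xf=\mathbb E[Af(\tilde Z,\hat g(\tilde Z,x))\mid X=x]$ and $v^\circ=U(z,\hat g,x)J(D\hat g)$.

**Lemma 6.** For $x\in Q\cap\mathcal X$, the $A$-weighted conditional law of $\tilde Z$ has a density $\tilde v(\cdot,x)\le C$ on $K$, and
$$
\int_K(\tilde v-v^\circ)^2\,dz\lesssim\int_K\omega^{2a}\,dz,\qquad
d_\gamma(\nu_x,\tilde\nu_x)\lesssim\int_K\omega^{\gamma'}\,dz.
$$

*Proof.* If $x$ is not good, then $\tilde v=0$ and both left sides are bounded. Both right sides are bounded below, because $\omega$ is Lipschitz. So assume that $x$ is good.

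Let $K'=\{|z|\le2c_1\}$ and $T(z)=z+\Gamma e$. Since $|e|\le c_2$ on $K$ and $De$ is Lipschitz, $|De|\lesssim\sqrt{c_2}$ on $K'$. Thus $T-\mathrm{id}$ is $\frac12$-Lipschitz and bounded by $c_1$ on $K'$. It follows that $T$ is bi-Lipschitz on $K'$ and $T(K')\subset K$. By the contraction principle, $T(K')\supset\{|z|\le c_1\}$. Hence $\tilde v$ and $v^\circ$ vanish off $T(K')$, and $\tilde v(Tz)=v(z)/\det DT(z)$ almost everywhere on $K'$.

Almost everywhere, $DT=I+\Gamma De+O(|e|)$. The differential of $\log J$ at $D\hat g$ is $E\mapsto\operatorname{tr}(\Gamma E)$. Therefore
$$
\det DT=1+\operatorname{tr}(\Gamma De)+O(|e|+|De|^2),
$$
$$
J(Dg)=J(D\hat g)\,\big(1+\operatorname{tr}(\Gamma De)\big)+O(|De|^2).
$$
The first-order terms agree. Moreover,
$$
|D\hat g(Tz)-D\hat g(z)|+\big|(Tz,\hat g(Tz))-(z,g(z))\big|\lesssim|e(z)|.
$$
This last bound proves the second assertion. Since $U$ is $a$-Hölder in $y$, we also get
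$$
|\tilde v-v^\circ|(Tz)\lesssim|e(z)|^a+|De(z)|^2.
$$

It remains to bound $\int_{K'}|De|^4$. Let $\chi$ be a smooth cutoff supported in $K$ and equal to one on $K'$. Each component $e_j$ has bounded first and second weak derivatives, so
$$
\int\chi^4|\nabla e_j|^4=-\int e_j\operatorname{div}\big(\chi^4|\nabla e_j|^2\nabla e_j\big)\lesssim\int_K|e_j|\,\chi^2|\nabla e_j|^2 .
$$
Cauchy–Schwarz gives $\int_{K'}|De|^4\lesssim\int_K|e|^2\lesssim\int_K\omega^{2a}$. ∎

On $\mathcal P_+$, the conditional law of $Z$ restricted to $\mathcal E$ has density at least $1/L$ on $K$, for $x\in Q\cap\mathcal X$. So (5) and Lemma 6 give
$$
\mathbb E\int_K(\tilde v-v^\circ)^2(z,X)\,dz\lesssim\delta^{2a}+\frac{\log n}n,\qquad
\mathbb E\,d_\gamma(\nu_X,\tilde\nu_X)\lesssim\delta^{\gamma'}+\frac{\log n}n. \tag{7}
$$

### Step 2: counting the parameters

Tile $(y,x)$-space by boxes with sides $s$ in $y$ and $\eta$ in $x$. Let
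$$
\mathcal V_\varepsilon=\{J(D\hat g(z,x))\,P(z,\hat g(z,x),x):\ P\text{ is a polynomial on each box}\}.
$$
By (P) applied to $U$, the function $v^\circ$ is uniformly within $C\varepsilon$ of $\mathcal V_\varepsilon$.

Let $z$ range over one cube of side $s$ and $x$ over $\mathcal X$. We count the boxes visited by $(z,\hat g(z,x),x)$ in two ways.

* The set $\mathcal X$ meets $O(\eta^{-k})$ cubes of side $\eta$. On each, $\hat g$ varies by $O(s+\eta^\theta)$. This gives $O(\eta^{-k}\max(1,\Lambda)^q)$ boxes.
* If $\Lambda>1$, cover $\mathcal X$ by cubes of side $s^{1/\theta}<\eta$. Each accounts for $O(1)$ boxes. This gives $O(s^{-k/\theta})=O(\eta^{-k}\Lambda^{k/\theta})$ boxes.

By (4), the count is $O(\varepsilon^{-\kappa})$. Hence $\mathcal V_\varepsilon$ is admissible.

### Step 3: the estimator

Apply Lemma 5 to $(X,\tilde Z,A)$ with $V=\tilde v$. For each $r\ge h$, part (i) with $\mathcal V_{\varepsilon_r}$ and $\phi_{\psi,0}$ gives estimators $\hat t_\psi(x)$ of $\tilde\nu_x\psi$. Part (ii) with $\mathcal V_{\varepsilon_h}$ gives $\hat V$. Define
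$$
\hat\nu_xf=\sum_{r\ge h}\sum_{\psi\in\Psi_r}f_\psi\,\hat t_\psi(x)+\int_Kf^\perp(z,\hat g(z,x))\,\hat V(z,x)\,dz. \tag{8}
$$
By (7), $\mathbb E\Delta\lesssim\varepsilon+\delta^a+\sqrt{(\log n)/n}$ for the space $\mathcal V_\varepsilon$. Now (W), (6) and (7) give
$$
\mathbb E\,d_\gamma(\hat\nu_X,\nu_X)\lesssim\sum_{r\ge h}r^\gamma\varepsilon_r+h^\gamma\varepsilon_h+\delta^a+\delta^{\gamma'}+\sqrt{\frac{\log n}n}\lesssim\bar\rho_n+\delta^a. \qquad∎
$$

## 6. Proposition 3 in case (c)

If $\alpha_X>\alpha_Y$, the hypotheses give $\theta=1$, $m=k$ and $\kappa=k/\alpha_Y$. We will use only the smoothness of $U$ in each variable separately, so we may lower $\alpha_X$ to $\alpha_Y$ without changing $\kappa$. We therefore assume $\alpha_X\le\alpha_Y$. The hypotheses then imply
$$
\theta\alpha_Y\ge\alpha_X,\qquad \kappa=\frac k{\alpha_X},\qquad \beta_X\Big(1-\frac1{\beta_Y}\Big)\ge\alpha_X,\qquad b\le\frac{d+\kappa\alpha_Y}{\alpha_Y+1}.
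$$
Together with (2), the last inequality gives
$$
\delta\le h\varepsilon_h,\qquad r^{-b}/n\le\varepsilon_r^2\quad(h\le r\le1). \tag{9}
$$

Let $\mathcal V_\varepsilon$ now be the space of piecewise polynomials in $(z,x)$ on boxes with sides $s$ in $z$ and $\eta$ in $x$. It is admissible. Let $n^{-1/2}\le\varepsilon\le1$, so that $\xi\le\varepsilon s$. On each box, intersected with $\{z\in K\}$, the following hold.

1. The functions $g$ and $\hat g$ vary by $O(s)$. By (P), they are within $O(s^{\beta_Y}+\eta^{\beta_X}+\xi)=O(\varepsilon s)$ of polynomials.
2. The function $U(z,g,x)$ is within $O(\varepsilon)$ of a polynomial. Indeed, replacing $g$ by its polynomial approximation $P_g$ costs $O((\varepsilon s)^a)=O(\varepsilon)$. The point $(z,P_g,x)$ stays in a box with sides $O(s)$ and $\eta$, on which (P) applies to $U$.
3. The function $J(Dg)$ is within $O(\varepsilon)$ of a polynomial. By the definition of the joint class, $Dg^\circ$ is $(\beta_Y-1)$-smooth in $z$ and $\beta_X(1-1/\beta_Y)$-smooth in $x$. So $Dg$ is within $O(\varepsilon)$ of a polynomial and varies by $O(\varepsilon^c)$ for some $c>0$. Substitute that polynomial into a Taylor expansion of $J$ of order greater than $1/c$, centred at a value of $Dg$ on the box.

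In particular, $v$ is uniformly within $O(\varepsilon)$ of $\mathcal V_\varepsilon$.

**Coarse scales.** Fix $r\ge h$ and take $\varepsilon=\varepsilon_r$, so that $s\le r$. For $|l|<N_0$, put
$$
V_l=(e/r)^l\,1\{|e|\le r\}\,v .
$$
Taylor's formula in $w$ gives
$$
\sum_{\psi\in\Psi_r}\Big|\nu_x\psi-\sum_{|l|<N_0}\frac1{l!}\int_K\phi_{\psi,l}V_l\,dz\Big|\lesssim\int_K\min(1,|e|/r)^{N_0}\,v\,dz .
$$
By (5) and (9), the right side has expectation $O(\varepsilon_r^2)$.

On $\mathcal E$ the residual $e=W-\hat g(Z,X)$ is observed. So Lemma 5 applies to $V_l$ with the weight $A=\pi(Y)(e/r)^l1\{|e|\le r\}$.

To bound $\Delta$, consider one box. If $|e|>r$ throughout the box, then $V_l=0$ there. Otherwise $|e|\lesssim r$ throughout, by item 1. Then $(e/r)^lv$ is within $O(\varepsilon_r)$ of a polynomial, and it differs from $V_l$ by at most $Cv1\{|e|>r\}$. Lemma 4 and (9) give
$$
\mathbb E\Delta^2\lesssim\varepsilon_r^2+r^{-b}/n\lesssim\varepsilon_r^2 .
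$$
Use (6) and sum over $l$ with coefficients $1/l!$. This gives estimators with
$$
\mathbb E\sum_{\psi\in\Psi_r}|\hat t_\psi(X)-\nu_X\psi|\lesssim\varepsilon_r .
$$

**Fine scales.** Lemma 5(ii) with $A=\pi(Y)$ gives an estimator $\hat V$ of $v$ with error $O(\varepsilon_h)$. By (W), (5) and (9),
$$
\mathbb E\sup_f\int_K|f^\perp(z,g)-f^\perp(z,\hat g)|\,v\,dz\lesssim h^{\gamma-\gamma'}\delta^{\gamma'}+\frac{\log n}n\lesssim\delta^\gamma+h^\gamma\varepsilon_h+\frac{\log n}n .
$$
Define $\hat\nu$ by (8). By (W) and (3), its risk is $O(\bar\rho_n)$. No lower bound on any density was used. ∎

## 7. Lower bounds

Throughout, $X$ is uniform on $[0,1]^k\times\{0\}$, which we identify with $[0,1]^k$.

### 7.1 Tools

We use Assouad's lemma in the following form.

**Lemma 7.** Let $P_\sigma$, $\sigma\in\{\pm1\}^I$, be laws in the class. Let functions $f_\lambda$, $\lambda\in I$, satisfy $\|\sum_\lambda\pm f_\lambda(x,\cdot)\|_{\mathcal H^\gamma}\le C$ for all $x$ and all signs. Suppose that whenever $\sigma$ and $\sigma'$ differ only at $\lambda$, the squared Hellinger distance between $P_\sigma$ and $P_{\sigma'}$ is $O(1/n)$, and
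$$
\mathbb E|(\mu^\sigma_X-\mu^{\sigma'}_X)f_\lambda(X,\cdot)|\ge\ell_\lambda .
$$
Then the minimax risk is $\gtrsim\sum_\lambda\ell_\lambda$.

*Proof.* We have $d_\gamma(\hat\mu_x,\mu_x^\sigma)\gtrsim\sum_\lambda|(\hat\mu_x-\mu_x^\sigma)f_\lambda(x,\cdot)|$. Average over $\sigma$, pairing $\sigma$ with $\sigma'$ in term $\lambda$. The two $n$-sample laws have overlap bounded below, so that term contributes at least $c\ell_\lambda$. ∎

Fix $R$ much larger than $\tau,\tau_1,d,k$. Dilate the boundary of a smooth convex body in $\mathbb R^{d+1}$ that has a flat face. This gives a compact smooth manifold $M_0\subset\mathbb R^{d+q}$ of reach greater than $R$, which agrees with $\{w=0\}$ in $B(0,R)$. Put $u_0=1/\mathrm{vol}(M_0)$.

Take orthonormal coordinates $(\zeta,\zeta')$ whose origin and $\zeta$-plane are close to a point of $M_0$ and its tangent plane. In the cylinder $\{|\zeta|<R/100,\ |\zeta'|<R/4\}$, $M_0$ is a graph $\zeta'=\phi_0(\zeta)$ with uniformly bounded derivatives of each order. The cylinders $\{|\zeta|<\tau_1,\ |\zeta'|<R/8\}$ will serve as the neighbourhoods $O$ in property 2.

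Call $G:\mathbb R^k\to\mathbb R^q$ a *motion* if $\|G\|_{\mathcal H^{\beta_X}}\le C$ and $|G|\le\sqrt k$ on $[0,1]^k$. The translates $M_x=M_0+(0,G(x))$ satisfy property 2. Indeed, their graph functions have the form $\phi_0(\zeta-G_1(x))+G_2(x)$, where $(G_1,G_2)$ are the components of $(0,G(x)-G(x_0))$. Every $\zeta$-derivative of this function is bounded in $\mathcal H^{\beta_X}$ as a function of $x$, which bounds the joint norm. In $[0,1]^d\times\{|w|\le R/4\}$, the manifold $M_x$ is the plane $w=G(x)$.

We use the following smooth functions.

* For a box $B$, let $\frac12B$ be the concentric box with half the sides. The function $\chi_B$ is a fixed bump rescaled to $B$. It takes values in $[0,1]$, equals one on $\frac12B$, and is supported inside $B$.
* The function $\psi\ne0$ is supported in $(0,1)^d$, with $|\psi|\le1$ and $\int\psi=0$. Its rescaling to a cube $S$ is $\psi_S$.
* The cutoff $\chi(w)$ equals one for $|w|\le R/8$ and zero for $|w|\ge R/4$.
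* The function $\vartheta(w)$ equals $w_1$ for $|w|\le1$ and zero for $|w|\ge2$.

### 7.2 A motion that attains the box count

We need a theorem of Stong [S]: for $k<q$ there is a bijection $\iota:\mathbb Z^k\to\mathbb Z^q$ with $|\iota(i)-\iota(i')|\le C|i-i'|^{k/q}$. We may assume $\iota(0)=0$.

**Lemma 8.** For every small $\varepsilon$ there are a motion $G$ and $\asymp\varepsilon^{-\kappa}$ disjoint boxes $B\subset\mathbb R^q\times\mathbb R^k$, with sides $s$ in $w$ and $\eta$ in $x$, such that
$$
\mathbb P\big((G(X),X)\in\tfrac12B\big)\asymp\mathbb P\big((G(X),X)\in B\big)\asymp\varepsilon^\kappa .
$$

*Proof.* Use products of $s$-cubes centred on $s\mathbb Z^q$ with the grid $\eta$-cubes contained in $[0,1]^k$. It suffices to find $\gtrsim\varepsilon^{-\kappa}$ boxes whose halves have probability $\gtrsim\varepsilon^\kappa$. The boxes are disjoint, so at least half of them then have probability $\lesssim\varepsilon^\kappa$.

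If $\Lambda\le1$, take $G=0$. Otherwise $\Lambda\to\infty$ as $\varepsilon\to0$, and there are three cases.

*Case $\theta=1$.* Take $G(x)=(x_1,\dots,x_m,0)$ on the unit cube and extend it smoothly. Over the middle half of each $\eta$-cube, $(G(X),X)$ visits $\gtrsim\Lambda^m$ half-boxes, each with probability $\gtrsim\eta^k\Lambda^{-m}$. Now use (4).

*Case $\theta<1$ and $q\le k$.* Here $m=q$. On the middle half of the $\eta$-cube with centre $x_c$, let $G$ be the first $q$ coordinates of $\eta^{\theta-1}(x-x_c)$. It has bounded $\theta$-Hölder constant there, and the count is as in the first case.

*Case $\theta<1$ and $q>k$.* Let $\ell=\lceil\Lambda^{m/k}\rceil$. Divide the middle half of each $\eta$-cube into $\ell^k$ subcubes, indexed by $i\in\{0,\dots,\ell-1\}^k$. Put $G=s\,\iota(i)$ on the middle half of subcube $i$. Since $\iota$ is injective, this gives $\asymp\eta^{-k}\ell^k\asymp\varepsilon^{-\kappa}$ half-boxes of probability $\gtrsim\varepsilon^\kappa$.

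For such points in different subcubes of one cube, $|x-x'|\asymp\eta|i-i'|/\ell$. Since $k/m=\max(k/q,\theta)$,
$$
|G(x)-G(x')|\lesssim s|i-i'|^{k/m}\asymp\eta^\theta\big(|i-i'|/\ell\big)^{k/m}\lesssim|x-x'|^\theta .
$$

In the last two cases $|G|\lesssim\eta^\theta$, and the middle halves of different $\eta$-cubes are at least $\eta/2$ apart. So $G$ has bounded $\theta$-Hölder constant on its whole domain. Extend each component by McShane's formula $\inf_{x'}\{G_j(x')+C|x-x'|^\theta\}$ and truncate at $\pm C\eta^\theta$. ∎

### 7.3 The first two terms of $\rho_n$

Fix $r\in[h,1]$ and put $\varepsilon=\varepsilon_r$, so that $s\le r$. Use the motion and boxes of Lemma 8. Let $S$ range over $\asymp r^{-d}$ disjoint cubes of side $r$ in $[0,1]^d$, and set
$$
u_\sigma=u_0+\varepsilon\sum_{S,B}\sigma_{S,B}\,\psi_S(z)\,\chi_B(w,x). \tag{10}
$$
By (S), this is bounded in $\mathcal H^{\alpha_Y,\alpha_X}$. It is at least $u_0/2$, and it integrates to one on each $M_x$ because $\int\psi_S=0$.

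Changing one sign costs $O(\varepsilon^2r^d\varepsilon^\kappa)=O(1/n)$ in squared Hellinger distance. Take
$$
f_{S,B}(x,y)=r^\gamma\,\psi_S(z)\,\chi(w)\,1\{(G(x),x)\in\tfrac12B\}.
$$
Then Lemma 7 applies with $\ell_{S,B}\asymp r^\gamma\varepsilon\,r^d\varepsilon^\kappa$, and gives $R_n(\mathcal P_+)\gtrsim r^\gamma\varepsilon_r$. The choices $r=1$ and $r=h$ give the first two terms of $\rho_n$.

### 7.4 The critical logarithm

Assume the hypotheses of Theorem 2(c). We perturb all scales at once, as [PMK] do for $W_1$ in dimension two. Take $G=0$. In (10), replace $\chi_B(w,x)$ by $\chi(w)\chi_B(x)$, with $B$ now an $\eta$-cube, and use $1\{x\in\frac12B\}$ in the test functions. Add the perturbations $F_r$ over all dyadic $r\in[h,1]$, with separate signs for each $r$.

We check that the sum is bounded in $\mathcal H^{\alpha_Y,\alpha_X}$. Write $s_r,\eta_r$ for the sides at accuracy $\varepsilon_r$. The sequences $\varepsilon_r$, $\eta_r$ and $s_r/r$ are nonconstant geometric sequences bounded by one.

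For $p=1-|i|/\alpha_Y-|j|/\alpha_X>0$, the derivative $\partial_y^i\partial_x^jF_r$ is $O(\varepsilon_r^p)$. Its Hölder constants, where required, are $O((s_r/r)^{p\alpha_Y})$ in $y$ and $O((s_r/r)^{|i|})$ in $x$. All these bounds are summable, except the last when $i=0$. In that case the exponent $t=\alpha_X-|j|$ lies in $(0,1)$, because $\alpha_X\notin\mathbb N$. The increments then sum to at most
$$
C\sum_r\eta_r^t\min(1,|x-x'|/\eta_r)\lesssim|x-x'|^t .
$$
Since $\gamma\notin\mathbb N$, the same estimate bounds all signed sums of the test functions in $\mathcal H^\gamma$.

The density remains at least $u_0/2$, because $\sum_r\varepsilon_r\to0$. The Hellinger and separation bounds concern only the sign that is changed, so they still hold. Lemma 7 gives
$$
R_n(\mathcal P_+)\gtrsim\sum_{r\ge h}r^\gamma\varepsilon_r\asymp n^{-1/(2+\kappa)}\log n .
$$
Together with Theorem 1(a), this proves Theorem 2(c).

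### 7.5 The geometric terms

When $\beta_X$ is small, the normalizing constant of a deformed manifold need not be $\alpha_X$-smooth. We avoid this by sliding bumps of fixed shape, which preserves volume exactly.

Put $h_1=\delta^{1/\beta_Y}$ and $h_2=\delta^{1/\beta_X}$, so that $h_1^dh_2^k=1/n$. Let $S$ range over the grid $h_1$-cubes in $[0,1]^d$, with centres $z_S$. Let $B$ range over the grid $h_2$-cubes in $[0,1]^k$. Let $\varphi\ne0$ be smooth, with values in $[0,1]$ and support in $\{|z|\le1/8\}$. With $\mathbf e=(1,0,\dots,0)$ and a small constant $c$, put
$$
g_\sigma(z,x)=c\,\delta\sum_S\varphi\Big(\frac{z-z_S}{h_1}-\frac{\mathbf e}4\sum_B\sigma_{S,B}\chi_B(x)\Big).
$$
Let $M_x$ be $M_0$ with the flat cube $[0,1]^d\times\{0\}$ replaced by the graph $w=g_\sigma(z,x)\mathbf e$. Each bump stays inside its cube, so $\mathrm{vol}(M_x)$ depends on neither $x$ nor $\sigma$. Give $M_x$ the uniform law, whose density is then constant.

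*Property 2 holds.* We have $M_x=\{y:y-\Xi(y,x)\in M_0\}$, where $\Xi=(0,g_\sigma\chi(w)\mathbf e)$. Since $\beta_Y\ge2$, the first $y$-derivatives of $\Xi$ are $o(1)$ and the second are $O(c)$.

By [F, Theorem 4.19], if a diffeomorphism $F$ of the ambient space, its inverse and its derivative have Lipschitz constants $L_1,L_2,L_3$, then $F(M_0)$ has reach at least $L_2^{-2}(L_1/R+L_3)^{-1}$. Applied to the inverse of $y\mapsto y-\Xi$, this shows that $M_x$ has reach greater than $\tau$ when $c$ is small.

In tangent coordinates at a point of $M_{x_0}$, write $\Xi=(\Xi_1,\Xi_2)$. The point $y=(\zeta,\phi_0(\zeta)+\delta\upsilon)$ lies on $M_x$ exactly when
$$
\upsilon=\delta^{-1}\big[\Xi_2(y,x)+\phi_0(\zeta-\Xi_1(y,x))-\phi_0(\zeta)\big].
$$
The right side has bounded derivatives of each order in the variables $(\zeta/h_1,\upsilon,x/h_2)$. Its $\upsilon$-derivative is $O(\delta/h_1)=o(1)$. By the contraction principle and the implicit function theorem, there is a unique solution $\upsilon$, with bounded derivatives of each order in $(\zeta/h_1,x/h_2)$. After a smooth cutoff in $\zeta$, (S) bounds $\delta\upsilon$ in $\mathcal H^{\beta_Y,\beta_X}$.

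*Testing.* Changing one sign affects mass $O(h_1^dh_2^k)=O(1/n)$. Let $\varphi_1$ be smooth, equal to one on $\{|z-\mathbf e/4|\le1/8\}$ and supported in $\{|z-\mathbf e/4|<1/4\}$. For $\delta\le t\le h_1$, take
$$
f_{S,B}(x,y)=t^\gamma\,\varphi_1\Big(\frac{z-z_S}{h_1}\Big)\,\vartheta(w/t)\,1\{x\in\tfrac12B\}.
$$
By (S), the signed sums are bounded in $\mathcal H^\gamma$. For $x\in\frac12B$, the integral $\mu_x^\sigma f_{S,B}$ is $\asymp t^{\gamma-1}\delta h_1^d$ if $\sigma_{S,B}=1$, and zero otherwise. Lemma 7 gives $R_n(\mathcal P_+)\gtrsim t^{\gamma-1}\delta$.

The choice $t=\delta$ gives $\delta^\gamma$ and completes Theorem 1(a). The choice $t=h_1$ gives the first term of Theorem 2(a).

### 7.6 The remaining bounds of Theorem 2

Let $B$ range over the grid cubes of side $h_3$ in $[0,1]^k$, and put $t=h_3^{\beta_X}$. Use the motions and test functions
$$
G_\sigma=t\,\mathbf e\sum_B\sigma_B\chi_B,\qquad f_B(x,y)=\psi(z)\chi(w)1\{x\in\tfrac12B\}.
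$$

First take $h_3=n^{-1/k}$ and $u=u_0+t^{\alpha_Y}\psi(z)\vartheta(w/t)$. By (S), these laws belong to $\mathcal P_+$. Changing one sign affects mass $1/n$, and $\ell_B\asymp t^{\alpha_Y}h_3^k$. Lemma 7 gives $R_n(\mathcal P_+)\gtrsim n^{-\alpha_Y\beta_X/k}$, which completes Theorem 2(a).

Next take $h_3=n^{-1/(\beta_X+k)}$, and add to each manifold a distant copy of $M_0$ that does not move. Give that copy the constant density $u_0-2t$. Give the moving copy the density $2t+\psi(z)w_1\chi(w)$, which lies between $t$ and $3t$ on it. The total mass is one. Fixed cutoffs join the two densities into a uniformly smooth ambient function, so these laws belong to $\mathcal P$.

Changing one sign now affects mass $O(th_3^k)=O(1/n)$, and $\ell_B\asymp th_3^k$. Lemma 7 gives $R_n(\mathcal P)\gtrsim t=n^{-\beta_X/(\beta_X+k)}$. This is Theorem 2(b). ∎
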